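# When is the spectrum discrete on a half-line?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a Jacobi matrix, and more generally a two-dimensional canonical system, to have discrete spectrum on a half-line. Nothing is assumed about the spectrum on the other half-line. The same explicit quantity determines every positive eigenvalue, and the bottom of the positive essential spectrum, within a factor 150. It also characterizes the weighted Hardy inequality with a sign-changing weight. For block Jacobi matrices of any block size, we characterize discreteness of the whole spectrum and estimate the eigenvalue counting function from both sides. Finally, we prove a conjecture of Remling and Scarbrough.

## 1. The problem and previous results

An unbounded Jacobi matrix can have continuous spectrum on one half-line and discrete spectrum on the other [DN]. Kupin and Naboko [KN] gave sufficient conditions for discreteness on a half-line. For example, it suffices that the diagonal tends to $+\infty$ on the odd sites and is bounded above on the even sites. They showed that the "3-step" analogue is false and asked for $n$-step versions. The underlying question is exactly when discreteness on a half-line occurs.

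The strongest general results I know are the following.

* **Nonnegative operators.** Kac and Krein [KK] characterized discreteness for strings. Remling and Scarbrough [RS1] treated canonical systems with nonnegative spectrum.
* **Both half-lines together.** Romanov and Woracek [RW] characterized the canonical systems whose whole spectrum is discrete, solving a problem of de Branges. See [EK] for indefinite strings. Remling and Scarbrough [RS2] determined $\operatorname{dist}(0,\sigma_{\rm ess})$ up to constants. Both [RW] and [RS2] compare the system with its diagonal part, and [RS2] points out that one-sided versions of this comparison "fail badly".
* **Eigenvalue distribution.** For purely discrete spectrum, [RW] characterizes densities of order greater than one. Langer, Reiffenstein and Woracek [LRW] determine, up to universal constants, a Stieltjes transform of the function that counts eigenvalues of both signs together.
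* **Hardy inequalities.** For $q\ge0$, explicit criteria for $\int qf^2\le C\int f'^2$ and the related oscillation problem are classical [Hi, Ne, Mu]. For sign-changing $q$, Maz'ya and Verbitsky [MV1] characterized the two-sided bound on $|\int qf^2|$. The one-sided inequality has been characterized through solvability of a Riccati inequality [Ha, MV2].
* **Block Jacobi matrices.** Sufficient conditions for discreteness are known; see [KN, BM].

To my knowledge, no explicit necessary and sufficient condition was known for one half-line alone, or for the whole spectrum of a general block Jacobi matrix. This paper gives both.

## 2. Results

We use the conventions $1/0=\infty$, $1/\infty=0$, $\inf\emptyset=\infty$ and $x_+=\max(x,0)$.

### 2.1. The main theorem

Consider the canonical system
$$u'=zSHu\ \text{ on }(0,\infty),\qquad u_2(0)=0,\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix}\ge0 .$$
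Here $H$ is real, nonzero a.e. and integrable on bounded intervals, and $\int_0^\infty\operatorname{tr}H=\infty$. Jacobi, Schrödinger and Dirac operators can all be written in this form [Re]. Let $E$ be the spectral measure of the associated self-adjoint operator. For $1\le n\le\infty$ put
$$\lambda_n=\inf\{\lambda>0:\ \operatorname{rank}E(0,\lambda)\ge n\}.$$
Thus $\lambda_n$ is the $n$-th positive eigenvalue whenever $\lambda_n<\lambda_\infty$. The number $\lambda_\infty$ is the bottom of the essential spectrum of the positive part of the operator. In particular, $\lambda_\infty=\infty$ means that *the spectrum in $(0,\infty)$ is discrete and can accumulate only at $+\infty$*.

Set
$$w=h_1,\qquad g=h_3/h_1\quad(g=0\text{ where }h_1=0),\qquad v=h_2-wg^2\ge0 .$$
For an interval $I=(a,b)$ define
$$\beta(I)=\sup\ \min\left\{\rho\int_a^s w\,\mathbf 1_{\{g\ge y-\rho\}},\ \ \frac1{4\rho}\int_s^t\Big[w\,(|g-y|-2\rho)_+^2+v\Big],\ \ \rho\int_t^b w\,\mathbf 1_{\{g\le y+\rho\}}\right\}.\tag{1}$$
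The supremum is over four real parameters: $a<s<t<b$, $y\in\mathbb R$ and $\rho>0$. The quantity $\beta(I)$ increases with $I$, and equals its supremum over relatively compact subintervals. Put
$$\beta_n=\sup_{I_1,\dots,I_n\text{ disjoint}}\ \min_j\beta(I_j),\qquad \beta_\infty=\lim_{T\to\infty}\beta(T,\infty).$$

**Theorem 1.** *For every canonical system and every $1\le n\le\infty$,*
$$\beta_n\le\frac1{\lambda_n}\le150\,\beta_n .$$
*In particular, the spectrum in $(0,\infty)$ is discrete and can accumulate only at $+\infty$ if and only if $\beta(T,\infty)\to0$ as $T\to\infty$.*

Consequently, if $\kappa_+(\lambda)$ is the largest number of disjoint intervals with $\beta(I)>1/\lambda$, then
$$\kappa_+(\lambda)\le\operatorname{rank}E(0,\lambda)\le\kappa_+(150\lambda)\qquad\text{for all }\lambda>0 .$$
Replacing $g$ by $-g$ gives the same statements for the negative spectrum. So the counting function is estimated pointwise, for each sign separately, with no error term.

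### 2.2. Jacobi matrices

Let $J$ be a self-adjoint realization of
$$(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad n\ge1,\quad u_0=0,\quad a_n>0,\quad b_n\in\mathbb R.$$
Fix $c\in\mathbb R$. Let $p_n,q_n$ be the polynomials of the first and second kind evaluated at $c$. They solve $(Ju)_n=cu_n$ for $n\ge2$, with
$$p_1=1,\quad p_2=(c-b_1)/a_1,\qquad q_1=0,\quad q_2=1/a_1 .$$
Put $g_n=q_n/p_n$, with $g_n=0$ if $p_n=0$, and define
$$\tau_N=\sup\ \min\Bigg\{\rho\sum_{\substack{N\le n\le s\\ g_n\ge y-\rho}}p_n^2,\ \ \frac1{4\rho}\sum_{s\le n\le t}\big(|q_n-yp_n|-2\rho|p_n|\big)_+^2,\ \ \rho\sum_{\substack{n\ge t\\ g_n\le y+\rho}}p_n^2\Bigg\}.$$
The supremum is over integers $N\le s\le t$, real $y$, and $\rho>0$. Let $\tau=\lim_N\tau_N$.

**Theorem 2.** *We have $\tau/3\le1/\lambda_\infty(J-c)\le150\,\tau$. Hence the spectrum of $J$ in $(c,\infty)$ is discrete and can accumulate only at $+\infty$ if and only if $\tau=0$.*

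The weaker property $\sigma_{\rm ess}(J)\cap(c,\infty)=\emptyset$ allows eigenvalues to accumulate at $c$. It holds exactly when the criterion holds at every $c'>c$.

In the setting of [DN], with the parities interchanged, the criterion can be written directly in the entries.

**Corollary 3.** *Suppose $b_{2n-1}=0$ and $b_{2n}\ge0$ for all $n$. Put*
$$w_n=\prod_{k<n}(a_{2k-1}/a_{2k})^2,\qquad v_n=(a_{2n-1}^2w_n)^{-1}.$$
*For $i\le j<k\le l$ put*
$$V=\sum_{j\le n<k}v_n,\qquad \Delta=\sum_{i\le n<l}b_{2n}v_n,\qquad W=\min\Big\{\sum_{i\le n\le j}w_n,\ \sum_{k\le n\le l}w_n\Big\}.$$

*(a) $\lambda_\infty(J)=\infty$ if and only if $\min\{V/\Delta,\sqrt{VW}\}\to0$ as $i\to\infty$, uniformly in $j,k,l$.*

*(b) Let $\nu$ be even. Suppose that $b_n=0$ unless $\nu\mid n$, that $b_{\nu n}\to+\infty$, that $a_n\to\infty$, and that $(a_{n+1}/a_n)^{\pm1}$ are bounded. Then $\lambda_\infty(J)=\infty$.*

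Part (b) is an $n$-step theorem of the kind asked for in [KN], for every even step. Their counterexample has $\nu=3$ and satisfies the other conditions listed in (b).

### 2.3. Hardy's inequality with a sign-changing weight

**Theorem 4.** *Let $q$ be real and $w>0$, both locally integrable on an open interval $I$. Define $\beta(I)$ by (1), with $v=0$ and $g'=-q$. Let $C\in[0,\infty]$ be the least constant such that*
$$\int_I qf^2\le C\int_I \frac{f'^2}{w}$$
*for all compactly supported absolutely continuous $f$ with $\int f'^2/w<\infty$. Then $\beta(I)\le C\le150\,\beta(I)$.*

*In particular, $(f'/w)'+\lambda qf=0$ is nonoscillatory at $+\infty$ for every $\lambda>0$ if and only if $\beta(T,\infty)\to0$.*

This removes the sign condition from the criteria of Muckenhoupt (in $L^2$) and Nehari.

### 2.4. Block Jacobi matrices

Let
$$(\mathcal Ju)_n=A_{n-1}^*u_{n-1}+B_nu_n+A_nu_{n+1},\qquad n\ge1,\quad u_0=0,$$
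where $A_n$ is invertible and $B_n$ is Hermitian, both of size $d\times d$. As in [KN], $J$ denotes any self-adjoint extension of the minimal operator, assumed to exist. We work at energy $0$; any other real energy is reached by shifting $B_n$.

Let $P_n,Q_n$ be the $d\times d$ solutions of $(\mathcal JX)_n=0$, $n\ge2$, with
$$P_1=\mathbb 1,\quad(\mathcal JP)_1=0,\qquad Q_1=0,\quad(\mathcal JQ)_1=\mathbb 1 .$$
Put $X_n=(P_n\ \,Q_n)$ and $\Omega(F)=\sum_{n\in F}X_n^*X_n$. In this context $S$ is the $2d\times2d$ matrix $\left(\begin{smallmatrix}0&-\mathbb 1\\ \mathbb 1&0\end{smallmatrix}\right)$. For a finite interval $I\subset\mathbb N$ define
$$\Gamma(I)=\inf_{M=M^*}\ \max_{n\in I}\ \big\|\Omega(I\cap[n,\infty))^{1/2}\,(\tfrac12S+M)\,\Omega(I\cap[1,n])^{1/2}\big\|.$$
Let $\kappa(r)\le\infty$ be the largest number of disjoint intervals with $\Gamma(I)>1/r$.

**Theorem 5.** *(a) Suppose $0$ is not an eigenvalue of $J$. If no Hermitian $d\times d$ matrix $M$ makes $\Psi_n=Q_n+P_nM$ square summable, then $0\in\sigma_{\rm ess}(J)$. Otherwise fix such an $M$ and put*
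$$\gamma_n=\Big\|\Big(\sum_{k\ge n}\Psi_k^*\Psi_k\Big)^{1/2}\Big(\sum_{k\le n}P_k^*P_k\Big)^{1/2}\Big\|,\qquad\gamma=\limsup_n\gamma_n .$$
*Then*
$$\gamma\le\frac1{\operatorname{dist}(0,\sigma_{\rm ess}(J))}\le2\cdot3^d\,\gamma .$$
*So $J$ has discrete spectrum if and only if such an $M$ exists and $\gamma_n\to0$.*

*(b) For every $J$ and every $r>0$,*
$$\kappa(r)\le\operatorname{rank}E_J(-r,r)\le d\,\big(3\kappa(2\cdot9^d r)+2\big).$$

For $d=1$, the criterion in (a) is that of [RW]. Theorem 5 treats the two half-lines together; I do not obtain a one-sided criterion for $d\ge2$.

### 2.5. A conjecture of Remling and Scarbrough

For a canonical system put $M(H)=\operatorname{dist}(0,\sigma_{\rm ess})$ and $H_d=\operatorname{diag}(h_1,h_2)$. Assuming $\int_0^\infty h_1<\infty$, Theorem 1.1 of [RS2] states that
$$\tfrac12M(H_d)\le M(H)\le\tfrac{2}{3-\sqrt5}M(H_d).$$
The authors conjecture there that the optimal constant on the right is $1$.

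**Theorem 6.** *If $\int_0^\infty h_1<\infty$, then $M(H)\le M(H_d)$.*

## 3. When does a solution make a half-turn?

As in [RS1, RS2], we use the Prüfer angle. For $z=\lambda>0$, write a nonzero real solution as $u=|u|(\cos\theta,\sin\theta)^T$. Then
$$\theta'=\lambda\big[w(\cos\theta+g\sin\theta)^2+v\sin^2\theta\big]\ge0.\tag{2}$$
Where $\theta\notin\pi\mathbb Z$, the function $m=-\cot\theta$ satisfies
$$m'=\lambda\big[w(m-g)^2+v\big].\tag{3}$$
As $\theta$ goes from $0$ to $\pi$, $m$ goes from $-\infty$ to $+\infty$. The three terms in (1) force $m$ across $(-\infty,y-2\rho]$, $[y-2\rho,y+2\rho]$ and $[y+2\rho,\infty)$ in turn. The main point is the converse: every half-turn is detected by three such steps, at the cost of a constant factor in $\lambda$.

**Proposition 7.** *Let $H$ be integrable on $[a,b]$ and let $\theta$ solve (2).*

*(i) If $\lambda\beta(a,b)>1$ and $\theta(a)\ge0$, then $\theta(b)\ge\pi$.*

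*(ii) If $\theta(a)=0$ and $\theta(b)\ge\pi$, then $\lambda\beta(a,b)\ge1/150$.*

Replacing $H$ by $\lambda H$ multiplies $w$, $v$ and $\beta$ by $\lambda$ and leaves $g$ unchanged. So we take $\lambda=1$ in the proof.

### Proof of (i)

Choose $s,t,y,\rho$ for which all three terms in (1) exceed $1$. Suppose $\theta(b)<\pi$. Then $m$ is nondecreasing on $[a,b]$, with values in $[-\infty,\infty)$.

Assume first that $m(s)<y-2\rho$. On $[a,s]$ the function $D=\cos\theta+(y-\rho)\sin\theta$ is positive. So
$$f=\frac{\sin\theta}{D}=\frac1{y-\rho-m}$$
is absolutely continuous there, and $0\le f<1/\rho$. By (2), $f'=\theta'/D^2\ge w\mathbf 1_{\{g\ge y-\rho\}}$. Hence $f(s)>1/\rho$, a contradiction. Therefore $m(s)\ge y-2\rho$.

Next assume $m(t)\le y+2\rho$. Then $|m-y|\le2\rho$ on $[s,t]$, so $m'\ge w(|g-y|-2\rho)_+^2+v$ there. This gives $m(t)-m(s)>4\rho$, again a contradiction. Therefore $m(t)>y+2\rho$.

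Finally, on $[t,b]$ the function $f=1/(m-y-\rho)$ takes values in $(0,1/\rho)$. By (3), $-f'\ge w\mathbf 1_{\{g\le y+\rho\}}$. Thus $f$ decreases by more than $1/\rho$, which is impossible. ∎

### Proof of (ii)

After shrinking the interval, we may assume $\theta(a)=0$, $\theta(b)=\pi$, and $0<\theta<\pi$ on $(a,b)$. Then $m$ is continuous and nondecreasing, and maps $(a,b)$ onto $\mathbb R$.

Put $\varepsilon=1/150$ and suppose that $\beta(a,b)<\varepsilon$. Let $\mu$ be the finite measure $w\,dx$ on $(a,b)$.

**Step 1: two scales at each point.** For $s\in(a,b)$ and $\rho>0$ define
$$F_-(s,\rho)=\rho\,\mu\{x<s:\ g(x)\ge m(s)-\rho\},$$
$$F_+(s,\rho)=\rho\,\mu\{x>s:\ g(x)\le m(s)+\rho\}.$$
Both are nondecreasing and right-continuous in $\rho$. Let $\rho_\pm(s)=\inf\{\rho>0:F_\pm(s,\rho)\ge\varepsilon\}$. Then
$$F_\pm(s,\rho)\ge\varepsilon\iff\rho\ge\rho_\pm(s),\qquad\text{and}\qquad\rho_\pm(s)\ge\varepsilon/\mu(a,b).\tag{4}$$
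For $s<t$, inclusion of the sets in the definition of $F_\pm$ gives
$$\rho_-(t)\le\rho_-(s)+m(t)-m(s),\qquad\rho_+(s)\le\rho_+(t)+m(t)-m(s).\tag{5}$$
Call $s$ *good* if $\rho_-(s)\le\rho_+(s)$.

**Step 2: points near $a$ are good, and points near $b$ are not.** Let $K=\int_a^bh_2=\int_a^b(wg^2+v)$. Take $s$ with $L=m(s)>0$. On $(s,b)$,
$$-(1/m)'=w(1-g/m)^2+v/m^2\le2w+2h_2/L^2 .$$
Integration gives $\mu(s,b)\ge1/(2L)-K/L^2$. Chebyshev's inequality gives $\mu\{|g|\ge L/2\}\le4K/L^2$. Hence
$$F_+(s,L/2)\ge\frac14-\frac{5K}{2L},\qquad F_-(s,L/2)\le\frac{2K}{L}.$$
Since $L\to\infty$ as $s\to b$, we get $\rho_+(s)\le L/2<\rho_-(s)$ for all $s$ near $b$.

The reflection $(x,m,g)\mapsto(-x,-m,-g)$ preserves (3) and exchanges $F_+$ with $F_-$. So $\rho_-(s)<\rho_+(s)$ for all $s$ near $a$. By (5), both $\rho_\pm$ are then finite everywhere.

**Step 3: goodness propagates.** Let $s$ be good and put $R=\rho_+(s)$. Choose $t>s$ with $m(t)=m(s)+R/2$. We claim that $t$ is good.

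By (5),
$$\rho_-(t)\le3R/2,\qquad\rho_+(t)\ge R/2 .$$
If $\rho_+(t)\ge3R/2$, the claim follows. So assume $\rho_+(t)<3R/2$.

Use the points $s,t$ in (1), with $y=m(t)$ and $\rho=3R/2$. Since $y-\rho=m(s)-R$ and $s$ is good, the first term is at least $F_-(s,R)\ge\varepsilon$. The third term equals $F_+(t,3R/2)\ge\varepsilon$. As $\beta(a,b)<\varepsilon$, the second term must be less than $\varepsilon$. That is,
$$\int_s^t\big[w(|g-y|-3R)_+^2+v\big]<6\varepsilon R=R/25 .$$
On $[s,t]$ we have $|m-y|\le R/2$, so $|g-m|\le(|g-y|-3R)_++7R/2$. By (3) and Minkowski's inequality,
$$\sqrt{R/2}=\Big(\int_s^t\big[w(g-m)^2+v\big]\Big)^{1/2}\le\frac{\sqrt R}5+\frac{7R}2\sqrt{\mu(s,t)} .$$
Since $1/\sqrt2-1/5>1/2$, it follows that
$$\mu(s,t)>\frac1{49R}>\frac{3\varepsilon}R .$$

On the other hand, $F_+(s,\rho')<\varepsilon$ for every $\rho'<R$. Letting $\rho'\uparrow R$ gives
$$\mu\{x>s:\ g(x)<m(s)+R\}\le\varepsilon/R.$$
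Therefore $g\ge m(s)+R\ge m(t)$ on a subset of $(s,t)$ of $\mu$-measure at least $2\varepsilon/R$. Hence $F_-(t,R/2)\ge\varepsilon$, and so $\rho_-(t)\le R/2\le\rho_+(t)$. The claim is proved.

**Step 4: conclusion.** Start at a good point and iterate Step 3. By (4), each iteration increases $m$ by at least $\varepsilon/(2\mu(a,b))$. We obtain good points $s_k$ with $m(s_k)\to\infty$, so $s_k\to b$. This contradicts Step 2. ∎

## 4. Proofs of the one-sided results

### Proof of Theorem 1

Let $\theta(x;\lambda)$ solve (2) with $\theta(0;\lambda)=0$, and put $Z(\lambda)=\lim_{x\to\infty}\lfloor\theta(x;\lambda)/\pi\rfloor$. We use the oscillation theorem
$$\operatorname{rank}E(0,\lambda)\le Z(\lambda)\le\operatorname{rank}E(0,\lambda].\tag{6}$$
By [RS1, §2], the first inequality is an equality unless $H$ has a constant null vector $(\cos\alpha,\sin\alpha)^T$ on some half-line $(L,\infty)$. In that case the problem is the regular one on $(0,L)$, whose eigenvalues are determined by $\theta(L;\lambda)\in\alpha+\pi\mathbb Z$; see the same section. On $(L,\infty)$ the angle increases towards the first point of $\alpha+\pi\mathbb Z$ that is at least $\theta(L;\lambda)$, and (6) follows again. (If $h_1\equiv0$, there is no spectrum and $\theta\equiv0$.)

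Suppose $\lambda\beta_n>1$. Then there are $n$ disjoint bounded intervals with $\lambda\beta(I)>1$; for $n=\infty$, choose them successively in farther tails. Equation (2) is $\pi$-periodic in $\theta$. So by Proposition 7(i), each of these intervals increases $\lfloor\theta/\pi\rfloor$ by at least one. Thus $Z(\lambda)\ge n$, and (6) gives $\lambda_n\le\lambda$. Hence $\beta_n\le1/\lambda_n$.

Now suppose $\lambda>\lambda_n$. By (6), $Z(\lambda)\ge n$. So there are $n$ consecutive intervals, on each of which $\theta$ passes from one multiple of $\pi$ to the next. If $n=\infty$, they tend to infinity because $\theta$ is continuous. By Proposition 7(ii), each has $\beta(I)\ge1/(150\lambda)$. Hence $1/\lambda_n\le150\beta_n$. ∎

### Proof of Theorem 2

We use the standard reduction to a canonical system. Put $\xi_n=(p_n,q_n)^T$ and $H=\xi_n\xi_n^T$ on $(n-1,n)$. For a solution $u$ of the system, $\phi_n=\xi_n^Tu(x)$ is constant on $(n-1,n)$, and
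$$\phi_n=p_nu_1(0)+q_nu_2(0)+z\sum_{l<n}(q_np_l-p_nq_l)\phi_l .$$
By variation of constants, this says that $\phi_1=u_1(0)$ and $(J-c-z)\phi=u_2(0)\delta_1$ as formal sequences. Also $\int u^*Hu=\sum|\phi_n|^2$.

In the limit point case, the system and $J-c$ therefore have the same Weyl function. So they are unitarily equivalent, and Theorem 1 applies to $J-c$ for all $n\le\infty$.

In the limit circle case, $J$ has discrete spectrum, so $\lambda_\infty=\infty$. Also $H\in L^1$, so $\theta$ is bounded for every $\lambda$, and Proposition 7(i) gives $\beta_\infty=0$. Thus $\beta_\infty\le1/\lambda_\infty\le150\beta_\infty$ in both cases.

On $(n-1,n)$, the three integrands in (1) equal the three summands defining $\tau_N$. This includes the case $p_n=0$, where $w=0$ and $v=q_n^2$. Enlarging the three intervals of integration to whole unit cells gives $\beta(N-1,\infty)\le\tau_N$. Conversely, divide each cell shared by two or three of the sums equally among them. This gives $\tau_N\le3\beta(N-1,\infty)$. Now let $N\to\infty$. ∎

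### Proof of Corollary 3

(a) Take $c=0$. The recurrence gives $p_{2n}=0$ and $p_{2n-1}^2=w_n$. The Wronskian identity gives
$$a_{2n-1}p_{2n-1}q_{2n}=1=-a_{2n}p_{2n+1}q_{2n},$$
so $q_{2n}^2=v_n$. Multiplying the equation $(Jq)_{2n}=0$ by $q_{2n}$ yields
$$g_{2n+1}-g_{2n-1}=b_{2n}v_n\ge0 .$$

Consider a choice of parameters in $\tau_{2N-1}$ for which all three terms are positive. Since $g_{2n-1}$ is nondecreasing, the first sum runs over sites $2n-1$ with $i\le n\le j$. The third, truncated to a finite sum, runs over those with $k\le n\le l$. All odd sites from $2i-1$ to $2l-1$ satisfy $|g-y|\le\rho$. So $\Delta\le2\rho$, and only even sites contribute to the middle term. That term is therefore at most $V/(4\rho)$, and $j<k$.

Conversely, let $N\le i\le j<k\le l$ and let $\rho>0$ satisfy $\rho\ge\Delta/2$. The choice $s=2j-1$, $t=2k-1$, $y=(g_{2i-1}+g_{2l-1})/2$ gives a minimum of at least $\min\{\rho W,V/(4\rho)\}$. Optimizing in $\rho$, we find
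$$\tau_{2N-1}=\tfrac12\sup_{N\le i\le j<k\le l}\min\{V/\Delta,\sqrt{VW}\}.$$
Now apply Theorem 2.

(b) The ratios $w_{n+1}/w_n$ and $v_{n+1}/v_n$ are bounded above and below. If $l-i\ge\nu/2$, every $n\in[j,k)$ lies within distance $\nu/2$ of an index $n'\in[i,l)$ with $\nu\mid2n'$. Hence
$$V/\Delta\le C\big/\inf\{b_n:\ n\ge2i,\ \nu\mid n\}\to0 .$$
If $l-i<\nu/2$, then $VW\le Cv_iw_i=C/a_{2i-1}^2\to0$. ∎

### Proof of Theorem 4

Take $H=w\,(1,g)^T(1,g)$. For a solution $u$ at $z=\lambda>0$ we have $u_2'=\lambda w(u_1+gu_2)$ and $u_1'=-gu_2'$. So $f=u_2$ solves $(f'/w)'+\lambda qf=0$, and every solution of this equation arises in this way. The zeros of $f$ are the points where $\theta\in\pi\mathbb Z$.

By Jacobi's classical criterion, $\lambda C>1$ if and only if some nontrivial solution has two zeros in the open interval $I$. (See [Ha, §XI.6]; the proof is the same for locally integrable coefficients.) Apply Proposition 7 on compact subintervals of $I$. It gives
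$$\lambda\beta(I)>1\ \Longrightarrow\ \lambda C>1\ \Longrightarrow\ 150\lambda\beta(I)\ge1 .$$
This proves the estimate. Taking $I=(T,\infty)$ gives the last assertion. ∎

## 5. Block Jacobi matrices

Write $\chi_{\le n}$ and $\chi_{\ge n}$ for the coordinate projections. We use the discrete weighted Hardy inequality [Mu]: for $\alpha_k,\delta_l\ge0$,
$$\sum_k\alpha_k^2\Big|\sum_{l\le k}\delta_lx_l\Big|^2\le4\,\sup_n\Big[\sum_{k\ge n}\alpha_k^2\cdot\sum_{l\le n}\delta_l^2\Big]\ \sum_l|x_l|^2 .\tag{7}$$
The next lemma is a matrix version of (7). Its inductive splitting is in the spirit of cascade factorizations in linear systems theory.

**Lemma 8.** *Let $G$ be a finite Hermitian block matrix with $G_{kl}=C_kD_l$ for $k\ge l$, where $C_k$ is $d\times r$ and $D_l$ is $r\times d$. Put*
$$\sigma=\max_n\|\chi_{\ge n}G\chi_{\le n}\|=\max_n\Big\|\Big(\sum_{k\ge n}C_k^*C_k\Big)^{1/2}\Big(\sum_{l\le n}D_lD_l^*\Big)^{1/2}\Big\|.$$
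*Then $\sigma\le\|G\|\le2\cdot3^r\sigma$.*

*Proof.* The two expressions for $\sigma$ agree by polar decomposition, and $\sigma\le\|G\|$ is clear.

Let $V$ be the block lower triangular part of $G$, including the diagonal. Its corners $\chi_{\ge n}V\chi_{\le n}$ are the same as those of $G$. It has the form
$$(Vf)_k=\sum_{j=1}^r\langle f,\chi_{\le k}\varphi^j\rangle\,c^j_k,\tag{8}$$
with fixed sequences $\varphi^j$ and vectors $c_k^j\in\mathbb C^d$.

We show by induction on $r$ that an operator of the form (8), with corners of norm at most $\sigma$, has norm at most $(3^r-1)\sigma$. This suffices, because $G=V+V^*-\operatorname{diag}(G_{kk})$ and $\|G_{kk}\|\le\sigma$.

The case $r=0$ is trivial. For $r\ge1$, let $\mathcal L=\operatorname{span}(\varphi^1,\dots,\varphi^{r-1})$. Let $e_k$ be $\chi_{\le k}\varphi^r$ minus its orthogonal projection onto $\chi_{\le k}\mathcal L$. Then
$$V=V_0+V',\qquad(V_0f)_k=\langle f,e_k\rangle c_k^r,$$
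where $V'$ has the form (8) with $r-1$ terms.

For $l\le k$ we have $\chi_{\le l}e_k-e_l\in\chi_{\le l}\mathcal L$, so $\langle e_k,e_l\rangle=\|e_l\|^2$. Hence the increments $e_l-e_{l-1}$ are pairwise orthogonal, where $e_l=0$ before the first index. Let $\delta_l$ be their norms. By Bessel's inequality,
$$\langle f,e_k\rangle=\sum_{l\le k}\delta_lx_l\quad\text{with}\quad\sum_l|x_l|^2\le\|f\|^2,\qquad\text{and}\qquad\sum_{l\le n}\delta_l^2=\|e_n\|^2 .$$

The vector $e_n$ is supported on indices $\le n$, and (8) gives $(Ve_n)_k=\|e_n\|^2c_k^r$ for $k\ge n$. So the bound on the corners yields
$$\|e_n\|^2\sum_{k\ge n}|c_k^r|^2\le\sigma^2 .$$
By (7), $\|V_0\|\le2\sigma$. The corners of $V'$ therefore have norm at most $3\sigma$. By induction,
$$\|V\|\le2\sigma+(3^{r-1}-1)\,3\sigma=(3^r-1)\sigma.\qquad∎$$

We also need variation of constants. Constancy of the Wronskian shows that $Y_n=\binom{X_n}{A_nX_{n+1}}$ satisfies $Y_n^*SY_n=S$. Hence $Y_nSY_n^*=S$, and in particular
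$$X_nSX_n^*=0,\qquad A_nX_{n+1}SX_n^*=\mathbb 1 .$$
It follows that the unique solution of $\mathcal Ju=f$ with $u_1=0$ is $u=Tf$, where
$$(Tf)_k=\sum_{l<k}X_kSX_l^*f_l=\sum_{l<k}(Q_kP_l^*-P_kQ_l^*)f_l.\tag{9}$$

### Proof of Theorem 5(a)

If $0\notin\sigma_{\rm ess}(J)$, then $J$ is boundedly invertible, since $0$ is not an eigenvalue. The first block column of $J^{-1}$ is $Q+PM$ with $M=(J^{-1})_{11}=M^*$. This proves the first assertion.

Now fix any admissible $M$. Define
$$G_{kl}=\Psi_kP_l^*\quad(k\ge l),\qquad G_{kl}=P_k\Psi_l^*\quad(k\le l).$$
The two formulas agree for $k=l$, and $\gamma_n=\|\chi_{\ge n}G\chi_{\le n}\|$. For $f\in\ell^2$, (9) gives
$$Gf=Tf+P\sum_l\Psi_l^*f_l,\qquad\text{so}\qquad\mathcal JGf=f .$$

Suppose $\gamma<\infty$. Lemma 8, applied to finite sections, shows that $G$ is bounded and that
$$\|G\|_{\rm ess}\le\inf_N\|\chi_{\ge N}G\chi_{\ge N}\|\le2\cdot3^d\gamma .$$
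The operator $G$ maps $\ell^2$ into the maximal domain, in which $\operatorname{dom}J$ has finite codimension. So $\operatorname{ran}J$ has finite codimension and is therefore closed. It is also dense, since $J$ is injective. Thus $J$ is boundedly invertible.

Conversely, suppose $J$ is boundedly invertible. For finitely supported $f$, the sequence $Gf-J^{-1}f$ is an $\ell^2$ solution of $\mathcal Ju=0$. Such a solution is determined by its first component, which here depends boundedly on $f$. So $G-J^{-1}$ is a bounded operator of finite rank. Consequently
$$\gamma\le\limsup_n\|\chi_{\ge n}G\|\le\|G\|_{\rm ess}=\frac1{\operatorname{dist}(0,\sigma_{\rm ess}(J))}.$$

Thus $\gamma$ and $1/\operatorname{dist}(0,\sigma_{\rm ess}(J))$ are finite together, and in that case they satisfy the stated inequalities. ∎

### Proof of Theorem 5(b)

Fix a finite interval $I$. Let $\mathcal D$ be the space of sequences supported in $I$ and vanishing at its endpoints. Put
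$$\eta(I)=\inf\{\|\mathcal Ju\|:\ u\in\mathcal D,\ \|u\|=1\}.$$
We first prove that
$$\Gamma(I)\le1/\eta(I)\le2\cdot9^d\,\Gamma(I).\tag{10}$$

Regard $X=(X_k)_{k\in I}$ as a map from $\mathbb C^{2d}$ to $\ell^2(I;\mathbb C^d)$. Summation by parts gives $\mathcal J\mathcal D\subset\ker X^*$. Both spaces have dimension $d(|I|-2)_+$, so they are equal.

For Hermitian $M$, consider the Hermitian block matrix on $I$ given by
$$G^M_{kl}=X_k\big(\tfrac12\operatorname{sgn}(k-l)\,S+M\big)X_l^* .$$
It equals $T+X(M-\frac12S)X^*$, so $G^M\mathcal Ju=u$ for $u\in\mathcal D$. Every Hermitian matrix vanishing on $\ker X^*$ has the form $XMX^*$. Hence the matrices $G^M$ are exactly the Hermitian extensions of the symmetric map $\mathcal Ju\mapsto u$, whose norm is $1/\eta(I)$.

By Krein's theorem [Kr], a bounded symmetric operator defined on a subspace has a self-adjoint extension with the same norm. So $\min_M\|G^M\|=1/\eta(I)$. Lemma 8 with $r=2d$ now gives (10).

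*Lower bound.* If $\Gamma(I)>1/r$, then (10) gives $u$ with $\|Ju\|<r\|u\|$, where both $u$ and $Ju$ are supported in $I$. For disjoint intervals, the same inequality holds for every nonzero vector in the span of these vectors. Hence $\operatorname{rank}E_J(-r,r)\ge\kappa(r)$.

*Upper bound.* Put $r'=2\cdot9^dr$ and assume $k=\kappa(r')<\infty$. Starting at $1$, cut off consecutive intervals, each as short as possible subject to $\Gamma>1/r'$. The process stops after at most $k$ intervals. By (10), each of these intervals has $\eta\ge r$ once its last point is removed. So does every finite initial segment of the remaining tail.

Let $F$ consist of the first point and the last two points of each interval, together with the first point of the tail. Then $|F|\le3k+1$. A finitely supported $u$ vanishing on $F$ splits into pieces, one in each interval and one in the tail, whose images under $J$ have disjoint supports. Therefore $\|Ju\|\ge r\|u\|$.

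By closure, this inequality holds for all $u$ in the domain of the closed minimal operator that vanish on $F$. The deficiency indices are at most $d$, so these vectors have codimension at most $d(3k+1)+d$ in $\operatorname{dom}J$. Hence $\operatorname{rank}E_J(-r,r)\le d(3k+2)$. ∎

## 6. Proof of Theorem 6

The setup follows [RS2]. The new step is to take the geometric mean of two Riccati solutions, where [RS2] takes the difference of two angles.

If $h_1=0$ a.e. on a half-line, both spectra are discrete and there is nothing to prove. Assume otherwise, and let $0<\lambda<M(H)$.

By (6) and its counterpart for the negative spectrum, the Prüfer angles $\theta_\pm$ at $\pm\lambda$ have finite limits at infinity. These limits lie in $\pi\mathbb Z$, because
$$|\theta_\pm'|\ge\lambda\big(\tfrac12h_2\sin^2\theta_\pm-h_1\big),\qquad h_1\in L^1,\quad h_2\notin L^1 .$$
So for large $x$, the functions $A=-\tan\theta_+$ and $B=\tan\theta_-$ are nonnegative and nonincreasing. They satisfy
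$$-A'=\lambda(h_1-2h_3A+h_2A^2),\qquad-B'=\lambda(h_1+2h_3B+h_2B^2).$$
Neither can vanish, since $h_1$ would then vanish on a half-line.

In the derivative of the product, the off-diagonal entry cancels:
$$-(AB)'=\lambda(A+B)(h_1+h_2AB).$$
Since $A+B\ge2\sqrt{AB}$, the function $U=\sqrt{AB}$ satisfies $-U'\ge\lambda(h_1+h_2U^2)$. Thus $\vartheta=-\arctan U$ is bounded and satisfies
$$\vartheta'\ge\lambda(h_1\cos^2\vartheta+h_2\sin^2\vartheta).$$
By comparison, the Prüfer angles of $H_d$ at $\lambda$ are bounded. By the symmetry $\theta\mapsto-\theta$, so are those at $-\lambda$. By (6), $H_d$ has finite spectrum in $(-\lambda,\lambda)$, so $M(H_d)\ge\lambda$. Now let $\lambda\uparrow M(H)$. ∎
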